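# A short proof that approximate leave-one-out works for non-smooth penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Gaussian designs and strongly convex, possibly non-smooth penalties, Bellec proved that the weights of approximate leave-one-out cross-validation (ALO) concentrate around the trace correction of mean-field inference. He deduced that ALO is within $O(n^{-1/2})$ of exact leave-one-out. That proof, and its recent extension to general convex penalties, disintegrates the design by the coarea formula and applies a weighted second-order Stein inequality on each fibre. We prove the concentration by one change of variables and one rank-one resampling of the design, which reduce it to a moment bound for a Gaussian quadratic form. The argument treats all models and penalties at once and has no degenerate cases. We also give the deduction of the leave-one-out bound in full.

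## 1. Statement

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Fix $\mu,\delta>0$ and assume $p\le n/\delta$. The letter $C$ denotes constants that depend only on $(\mu,\delta)$.

The model is as follows.

* The rows $x_i$ of $X\in\mathbb R^{n\times p}$ are independent $N(0,\Sigma)$ vectors, with $\Sigma\succ0$.
* The responses are $y_i=F_i(x_i^Tw,\varepsilon)$, where $w\in\mathbb R^p$ is fixed, the $F_i$ are measurable, and $\varepsilon$ is independent of $X$.
* Each loss $L_y$ is convex and differentiable. The derivative $L_y'(u)$ is jointly measurable and $1$-Lipschitz in $u$.
* The penalty $R:\mathbb R^p\to\mathbb R$ is such that $R(b)-\frac{n\mu}2b^T\Sigma b$ is convex.

This covers single-index models. It also covers robust regression, where $y_i=x_i^Tw+\varepsilon_i$ and $L_y(u)=\rho(y-u)$.

Let $\hat b$ minimize $\sum_lL_{y_l}(x_l^Tb)+R(b)$, and let $b^i$ minimize the same function without the term $l=i$. Put
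$$
\hat u=X\hat b,\qquad \hat v=\big(-L_{y_i}'(\hat u_i)\big)_{i\le n},\qquad \hat q=X^T\hat v,\qquad D=\operatorname{diag}\big(L_{y_i}''(\hat u_i)\big),
$$
with $L_y''=0$ wherever the second derivative does not exist. Let
$$
f(q)=\nabla R^*(q)=\arg\min_b\,\{R(b)-q^Tb\}.
$$
The optimality condition $\hat q\in\partial R(\hat b)$ says that $\hat b=f(\hat q)$.

Call $J$ an *inverse curvature* if it is a Borel map from $\mathbb R^p$ to symmetric matrices with $0\preceq J(q)\preceq(n\mu\Sigma)^{-1}$. Call it *exact* if, for all $q$ and $h$,
$$
\tfrac{d}{ds}f(q+sh)\big|_{s=0}=J(q)h\quad\text{whenever this two-sided derivative exists.}\tag{1}
$$
With $J=J(\hat q)$, define
$$
\hat A=(I+JX^TDX)^{-1}J,\qquad W_i=\frac{x_i^T\hat Ax_i}{1-D_{ii}x_i^T\hat Ax_i},\qquad \gamma=\operatorname{tr}(\Sigma\hat A).\tag{2}
$$
Section 3 shows that these are well defined. For a measurable test function $g$, set
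$$
\mathrm{LOO}=\frac1n\sum_ig(x_i^Tb^i,y_i),\qquad \mathrm{ALO}=\frac1n\sum_ig(\hat u_i-W_i\hat v_i,\,y_i).
$$

**Theorem 1.**

(a) *For every inverse curvature $J$,*
$$\mathbb E\sum_{i=1}^n(W_i-\gamma)^2\le C.$$

(b) *Suppose also that $J$ is exact, $|L_y'|\le1$, $R$ is minimized at $0$, and $|g(a,y)-g(a',y)|\le|a-a'|(1+|a|+|a'|)$ for all $a,a',y$. Then*
$$
\mathbb E\sum_{i=1}^n\big(\hat u_i-W_i\hat v_i-x_i^Tb^i\big)^2\le C,\qquad \mathbb E|\mathrm{ALO}-\mathrm{LOO}|\le\frac C{\sqrt n}.
$$

Theorem 1 contains the main results of [1], namely Corollaries 4.1 and 5.1. To see this, we check that each matrix $\hat A$ used there has the form (2) with $J$ exact.

*Smooth penalties.* If $R\in C^2$, then $f=(\nabla R)^{-1}$ is $C^1$ with Jacobian $J(q)=\nabla^2R(f(q))^{-1}$. This $J$ is an exact inverse curvature, and $\hat A=(\nabla^2R(\hat b)+X^TDX)^{-1}$.

*Group lasso and elastic net.* Let $R(b)=\sum_G\big(\lambda_G|b_G|+\frac{n\nu}2|b_G|^2\big)$, where the groups $G$ partition the coordinates, $\lambda_G>0$ and $\nu\ge\mu\|\Sigma\|$. Singleton groups give the elastic net. Here
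$$f(q)_G=(n\nu)^{-1}\big(1-\lambda_G/|q_G|\big)_+\,q_G.$$
Take $J(q)$ block diagonal. If $|q_G|>\lambda_G$, its block is the inverse Hessian of the $G$-th summand of $R$ at $f(q)_G\ne0$. Otherwise its block is zero. Then $J\preceq I/(n\nu)\preceq(n\mu\Sigma)^{-1}$. The matrix (2) is the inverse Hessian of the objective on the active coordinates, extended by zero, as in [1].

Condition (1) is clear for blocks with $|q_G|\neq\lambda_G$. Suppose $|q_G|=\lambda_G$. If $q_G^Th_G\ne0$, then $f(q+sh)_G$ vanishes for small $s$ of one sign. If $q_G^Th_G=0$, it is $O(s^2)$. In both cases a two-sided derivative can only be zero, so (1) holds.

The same proof gives the fixed-matrix theorem of [1], its Theorem 3.1, with the factor $1+d_P^2+d_Q$ improved to $1+d_P+d_Q$.

**Theorem 2.** *Let $\Sigma\succ0$. Let $\Sigma^{1/2}P\Sigma^{-1/2}$ and $Q$ be deterministic orthogonal projections, with kernels of dimensions $d_P$ and $d_Q$. Let $X=M+QZ\Sigma^{1/2}P$, where $Z$ has independent $N(0,1)$ entries and $M$ is deterministic with $QMP=0$. Let $H\succeq n\mu I$ and the diagonal matrix $0\preceq D\preceq I$ be deterministic, and put $A=(X^TDX+\Sigma^{1/2}H\Sigma^{1/2})^{-1}$. Then*
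$$
\mathbb E\sum_i\Big(x_i^TAx_i-\operatorname{tr}(\Sigma A)\,(1-D_{ii}x_i^TAx_i)\Big)^2\le C(1+d_P+d_Q)\,\mathbb E\Big(1+\frac{\|X\Sigma^{-1/2}\|}{\sqrt n}\Big)^4 .
$$

In [1] the mean is written $M=Q\bar U+\bar V$ with $\bar UP=0$ and $Q\bar V=0$, which implies $QMP=0$.

## 2. Previous work and what is new

**Known results.** For smooth penalties in the proportional regime, ALO was analysed by Rahnama Rad and Maleki [3] and by Xu et al. [4]. Wang et al. [5] derived formulas for non-smooth penalties. Auddy et al. [6] proved consistency for the elastic net with square loss by controlling changes of the support. For block penalties, Lin et al. [7] bound by $O(n^{-1/2}\log^{3/2}n)$ the error caused by freezing the active set. Their assumptions are different and allow unbounded scores.

Bellec [1] proved the bounds on $\sum_i(W_i-\gamma)^2$ and $|\mathrm{ALO}-\mathrm{LOO}|$ for $C^2$ losses and the penalties above, with the expectations restricted to an event on which all rows of $X$ have bounded norm. In [2] he extended the bounds in (b) to Lipschitz scores and general strongly convex penalties, and removed the event. The probabilistic argument of [2] is that of [1].

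**What is new.** Our contribution is the proof of Theorem 1(a), which is the difficult step, and of Theorem 2. The table compares it with the known proof.

| Ingredient of [1] | Replacement here |
|---|---|
| Two coarea computations, in codimensions one and two, with restricted fits and separate treatment of degenerate ranks (Lemmas A.3, B.1) | One bijection of $\mathbb R^{n+p}$ and Fatou's lemma |
| Second-order Stein inequality in dimension $np$, with four remainder terms (Theorem 3.1) | Resampling one Gaussian vector |
| Weighted Stein inequality and a gradient bound for a log-determinant (Lemmas A.1, A.2, Corollary 3.2) | Cramer's rule |
| Truncation of the denominators and a limit for restricted supports (Proposition 3.3, Corollary 3.4) | Not needed |

There are also two gains in the statements. Part (a) holds for every Borel $J$, whether or not it is a derivative of anything, and Theorem 2 is linear in $d_P$. Section 7 recovers the statistical theorem of [2] in a few more lines.

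**The idea.** The weight $W_i$ is a quadratic form in $x_i$. Its matrix would be independent of $x_i$ if the fitted curvatures $J$ and $D$ were fixed. Resampling row $i$ changes the fit, and the curvatures may then jump. We therefore resample the closest linear combination of rows that is orthogonal to $\hat v$, and only in directions orthogonal to $w$ and $\hat b$. This does not change the fit at all. The price of choosing these directions from the data is a Jacobian determinant, and a rank-one change of $X$ alters that determinant by a bounded factor.

**Borrowed ideas.** The invariance of the fit under such changes of $X$ is used in [1], following Celentano, Montanari and Wainwright [8, 9]. The determinant weight appears in [1] and in Kac–Rice computations such as [10]. Perturbing a convex problem at random, changing variables, and comparing Jacobians under a low-rank change is the "objective perturbation" method of differential privacy [11]; see also [12]. Writing $\hat A$ in terms of $\nabla R^*$ follows [2]. The passage from (a) to (b) follows the strategy of [1, Proposition 1.1], and is proved here in full.

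## 3. Preliminaries

**Normalization.** Let $S=(n\mu\Sigma)^{1/2}$. Replace $X,b,w,q,J,\hat A$ by $XS^{-1},Sb,Sw,S^{-1}q,SJS,S\hat AS$, and replace $R$ by $R\circ S^{-1}$. This preserves the responses, predictions, weights and condition (1). So we may assume that

* $X$ has independent $N(0,\sigma^2)$ entries, where $\sigma^2=1/(n\mu)$;
* $R(b)-|b|^2/2$ is convex, $0\preceq J\preceq I$, and $\gamma=\sigma^2\operatorname{tr}\hat A$.

Note that $n\sigma^2\le C$ and $p\sigma^2\le C$.

**Standard facts.** We use three textbook results. The third is needed only for part (b).

**(F1)** For $X$ as above, $\mathbb P\big(\|X\|>\sigma(\sqrt n+\sqrt p+s)\big)\le e^{-s^2/2}$ for $s\ge0$ [13, Theorem II.13]. Hence $\mathbb E(1+\|X\|)^{16}\le C$.

**(F2)** Locally Lipschitz maps are differentiable almost everywhere. If $T$ is a Lipschitz bijection of $\mathbb R^d$, then $\int h(T(t))\,|\det T'(t)|\,dt=\int h$ for all Borel $h\ge0$ [14, §§3.1, 3.3].

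**(F3)** Let $z\sim N(0,\sigma^2I_d)$, and let $H:\mathbb R^d\to\mathbb R^d$ be locally Lipschitz. If the right side below is finite, then [15, Proposition 1.3.1], [16]
$$\mathbb E\big(z^TH(z)-\sigma^2\operatorname{tr}H'(z)\big)^2\le\sigma^2\,\mathbb E|H(z)|^2+\sigma^4\,\mathbb E\|H'(z)\|_F^2 .$$

**Lemma 3.** *Let $\Phi,\Psi$ be convex and differentiable, and let $b,b'$ minimize $\Phi+R$ and $\Psi+R$ respectively. Then $|b-b'|\le|\nabla\Phi(b)-\nabla\Psi(b)|$. In particular, $f$ is $1$-Lipschitz.*

*Proof.* Strong monotonicity of $\partial R$, followed by monotonicity of $\nabla\Psi$, gives
$$|b-b'|^2\le(b-b')^T\big(\nabla\Psi(b')-\nabla\Phi(b)\big)\le(b-b')^T\big(\nabla\Psi(b)-\nabla\Phi(b)\big).\qquad\square$$

Let $\mathcal K$ be the compact convex set of pairs $\theta=(J,D)$ with $0\preceq J\preceq I_p$ symmetric and $0\preceq D\preceq I_n$ diagonal. Fix $\theta\in\mathcal K$. For any $n\times p$ matrix $X$, let $X_{-i}$ be $X$ with row $i$ set to zero, and define
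$$
B(X)=I+J^{1/2}X^TDXJ^{1/2},\qquad A(X)=J^{1/2}B(X)^{-1}J^{1/2}=(I+JX^TDX)^{-1}J,
$$
$$
r_i(X)=x_i^TA(X_{-i})x_i-\sigma^2\operatorname{tr}A(X_{-i}).
$$

**Lemma 4.**

(i) *$0\preceq A(X)\preceq I$ and $\|A(X)-A(Y)\|\le(\|X\|+\|Y\|)\|X-Y\|$.*

(ii) *Let $W_i$ and $\gamma$ be formed from $A(X)$. Then $0<1-D_{ii}x_i^TA(X)x_i\le1$ and $|W_i-\gamma|\le|r_i(X)|+\sigma^2$.*

(iii) *If $X-Y$ has rank at most one, then $\det B(X)\le(1+\|X\|)^2\det B(Y)$.*

*Proof.* (i) Use $B\succeq I$ and $B(X)^{-1}-B(Y)^{-1}=B(X)^{-1}\big(B(Y)-B(X)\big)B(Y)^{-1}$.

(ii) Let $a=x_i^TA(X_{-i})x_i\ge0$. The Sherman–Morrison formula gives
$$A(X_{-i})-A(X)=\frac{D_{ii}}{1+D_{ii}a}\,A(X_{-i})x_ix_i^TA(X_{-i}).$$
Thus $x_i^TA(X)x_i=a/(1+D_{ii}a)$. So the denominator of $W_i$ is $1/(1+D_{ii}a)$, and $W_i=a$. The displayed matrix has rank at most one and lies between $0$ and $I$, so its trace lies in $[0,1]$.

(iii) The quadratic forms $B(X)$ and $B(Y)$ agree on the kernel of $(X-Y)J^{1/2}$, hence on a hyperplane $e^\perp$ with $|e|=1$. By Cramer's rule, the determinant of this common restriction equals
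$$\det B(X)\cdot e^TB(X)^{-1}e=\det B(Y)\cdot e^TB(Y)^{-1}e .$$
Finally, $e^TB(Y)^{-1}e\le1$ and $e^TB(X)^{-1}e\ge1/(1+\|X\|^2)$. $\square$

## 4. Resampling one row

**Proposition 5.** *Fix $\theta\in\mathcal K$, orthogonal projections $P,Q$ with kernels of dimensions $d_P,d_Q$, and a matrix $M$ with $QMP=0$. Let $X=M+QZP$, where $Z$ has independent $N(0,\sigma^2)$ entries. Let $m\in\{0,2\}$, and let $\omega\ge0$ be a Borel function on $n\times p$ matrices such that*
$$\omega(Y)\le(1+\|Y\|)^m\,\omega(Y')\quad\text{whenever }\operatorname{rank}(Y-Y')\le1.$$
*Then*
$$
\mathbb E\Big[\omega(X)\sum_ir_i(X)^2\Big]\le C(1+d_P+d_Q)\,\mathbb E\big[\omega(X)(1+\|X\|)^{4+m}\big].
$$

*Proof.* Let $\xi_i=Qe_i/|Qe_i|$, with $\xi_i=0$ if $Qe_i=0$. Since $|\xi_i-Qe_i|\le1-|Qe_i|\le|(I-Q)e_i|$, we have
$$|\xi_i-e_i|\le2|(I-Q)e_i|.$$
Take $z\sim N(0,\sigma^2I_p)$ independent of $Z$, and put
$$
X^i=X+\xi_i(z-X^T\xi_i)^TP,\qquad Y^i=X+e_i(z-x_i)^T .
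$$
The matrix $Y^i$ is $X$ with row $i$ replaced by $z$.

We have $Q\xi_i=\xi_i$ and $\xi_i^TXP=\xi_i^TZP$. Therefore $X^i=M+QZ^iP$, where $Z^i=(I-\xi_i\xi_i^T)Z+\xi_iz^T$ has the law of $Z$. So $X^i$ has the law of $X$, and it differs from $X$ by a matrix of rank at most one. Hence
$$
\mathbb E\big[\omega(X)r_i(X)^2\big]=\mathbb E\big[\omega(X^i)r_i(X^i)^2\big]\le\mathbb E\big[\omega(X)\,(1+\|X^i\|)^m\,r_i(X^i)^2\big].\tag{3}
$$
On the right, the weight $\omega(X)$ does not involve $z$. From now on we fix $X$ and integrate over $z$ only, writing $\|\cdot\|_{L^4}$ for the $L^4$ norm in $z$.

Put $K=1+\|X\|$ and $\Gamma=1+|z|$. Both $1+\|X^i\|$ and $1+\|Y^i\|$ are at most $2K\Gamma$, and $\mathbb E\Gamma^{16}\le C$.

*The error at $Y^i$ is small.* The variable $r_i(Y^i)=z^TA(X_{-i})z-\sigma^2\operatorname{tr}A(X_{-i})$ has the law of $\sigma^2\sum_{j\le p}a_j(\zeta_j^2-1)$, with $a_j\in[0,1]$ and independent standard normal $\zeta_j$. Expanding the fourth power gives
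$$\sum_i\|r_i(Y^i)\|_{L^4}^2\le Cn\sigma^4p\le C.\tag{4}$$

*The matrices $X^i$ and $Y^i$ are close.* We have
$$
X^i-Y^i=(\xi_i-e_i)(z-X^T\xi_i)^TP-e_i(\xi_i-e_i)^TXP-e_i(z-x_i)^T(I-P).
$$
So $\rho_i=\|X^i-Y^i\|$ satisfies
$$\rho_i\le4K\Gamma\,|(I-Q)e_i|+|(I-P)x_i|+|(I-P)z|.$$
Now $\sum_i|(I-Q)e_i|^2=d_Q$ and $\sum_i|(I-P)x_i|^2\le d_P\|X\|^2$, while $\mathbb E|(I-P)z|^4\le3\sigma^4d_P^2$. Hence
$$\sum_i\|\rho_i\|_{L^4}^2\le CK^2(d_P+d_Q).\tag{5}$$

*The two errors are close.* Let $x'$ be row $i$ of $X^i$, let $A'=A(X^i_{-i})$, and let $A''=A(Y^i_{-i})$. Then
$$r_i(X^i)-r_i(Y^i)=(x'-z)^TA'(x'+z)+z^T(A'-A'')z-\sigma^2\operatorname{tr}(A'-A'').$$
Here $|x'-z|\le\rho_i$ and $|x'+z|\le4K\Gamma$. By Lemma 4(i), $\|A'\|\le1$ and $\|A'-A''\|\le4K\Gamma\rho_i$. Thus $|r_i(X^i)-r_i(Y^i)|\le CK\Gamma^3\rho_i$, and
$$
(1+\|X^i\|)^m\,r_i(X^i)^2\le CK^m\,\Gamma^8\big(r_i(Y^i)^2+K^2\rho_i^2\big).
$$
Integrate over $z$ using Cauchy–Schwarz, and sum over $i$ using (4) and (5). The result is at most $C(1+d_P+d_Q)K^{4+m}$. Inserting this bound in (3) completes the proof. $\square$

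**Proof of Theorem 2.** Normalize as in Section 3. Apply Proposition 5 with the projections $\Sigma^{1/2}P\Sigma^{-1/2}$ and $Q$, and with $J=n\mu H^{-1}$, $\omega=1$, $m=0$. The expression squared in Theorem 2 is $(1-D_{ii}x_i^TAx_i)(W_i-\gamma)$. By Lemma 4(ii), its absolute value is at most $|r_i(X)|+\sigma^2$. $\square$

## 5. Proof of Theorem 1(a)

Condition on $(Xw,\varepsilon)$. Until the last paragraph of this section, all laws and expectations are conditional. The responses are then fixed, and $X=X_0+Z\Pi$. Here $\Pi$ is the orthogonal projection onto $w^\perp$, the matrix $X_0=X(I-\Pi)$ is fixed, and $Z$ has independent $N(0,\sigma^2)$ entries.

Write $\mathcal E(X,\theta)=\sum_ir_i(X)^2$, which is continuous in $(X,\theta)$, and put $\hat t=(\hat u,\hat q)$. We show that for **every** Borel map $\theta:\mathbb R^{n+p}\to\mathcal K$,
$$
\mathbb E\,\mathcal E\big(X,\theta(\hat t)\big)\le C\,\mathbb E(1+\|X\|)^6.\tag{6}
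$$

**Step 1: a change of variables.** Let $\psi(u)=(-L_{y_i}'(u_i))_{i\le n}$. For $t=(u,q)\in\mathbb R^{n+p}$, define
$$
T_X(t)=\big(u-Xf(q),\ q-X^T\psi(u)\big).
$$
By the optimality condition, $T_X(u,q)=(\alpha,\beta)$ holds exactly when $u=Xb+\alpha$ and $q=X^T\psi(u)+\beta$, where $b$ is the unique minimizer of
$$\sum_iL_{y_i}(x_i^Tb+\alpha_i)-\beta^Tb+R(b).$$
So $T_X$ is a Lipschitz bijection, and $T_X^{-1}(0)=\hat t$. By Lemma 3, $T_X^{-1}(\alpha,\beta)$ is continuous in $(X,\alpha,\beta)$.

The maps $f$ and $-\psi$ are $1$-Lipschitz gradients of convex functions. So for all $t$ outside a null set that does not depend on $X$, the pair $(J_t,D_t)=(f'(q),-\psi'(u))$ exists and lies in $\mathcal K$. For such $t$,
$$
\omega_t(X):=\det T_X'(t)=\det\begin{pmatrix}I&-XJ_t\\X^TD_t&I\end{pmatrix}=\det\big(I+J_t^{1/2}X^TD_tXJ_t^{1/2}\big).
$$
By Lemma 4(iii), $\omega_t$ satisfies the hypothesis of Proposition 5 with $m=2$.

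Let $\eta\sim N(0,I_{n+p})$ be independent of $X$. For $s>0$, let $\phi_s$ be the density of $s\eta$, and put $t_s=T_X^{-1}(s\eta)$. By (F2) and Tonelli's theorem, every Borel $h\ge0$ satisfies
$$
\mathbb E\,h(X,t_s)=\int\mathbb E\big[\phi_s(T_X(t))\,\omega_t(X)\,h(X,t)\big]\,dt.\tag{7}
$$

**Step 2: the integrand.** Fix $t=(u,q)$. Let $P$ and $Q$ be the orthogonal projections onto $\{w,f(q)\}^\perp$ and $\psi(u)^\perp$. They are deterministic, with $d_P\le2$ and $d_Q\le1$.

The Gaussian matrix $QXP=QZP$ is independent of $Z-QZP$, and hence of
$$M:=X-QXP=X_0+(Z-QZP)\Pi.$$
Also $QMP=0$. Since $Pf(q)=0$ and $Q\psi(u)=0$, we have $T_X(t)=T_M(t)$. So $\phi_s(T_X(t))$ is a function of $M$. Proposition 5, applied conditionally on $M$, gives
$$
\mathbb E\big[\phi_s(T_X(t))\,\omega_t(X)\,\mathcal E(X,\theta(t))\big]\le C\,\mathbb E\big[\phi_s(T_X(t))\,\omega_t(X)\,(1+\|X\|)^6\big].
$$
This requires no relation between $\theta(t)$ and $(J_t,D_t)$. Integrate in $t$ and apply (7) to both sides:
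$$
\mathbb E\,\mathcal E\big(X,\theta(t_s)\big)\le C\,\mathbb E(1+\|X\|)^6 .
$$
The constant does not depend on $s$ or on the map $\theta$.

**Step 3: removing the perturbation.** As $s\to0$ we have $t_s\to\hat t$. So Fatou's lemma gives (6) for continuous $\theta$.

Now let $\theta$ be Borel. Continuous functions are dense in $L^1$ of the law of $\hat t$. Passing to a subsequence and projecting onto the convex set $\mathcal K$, we obtain continuous maps $\theta_k:\mathbb R^{n+p}\to\mathcal K$ with $\theta_k(\hat t)\to\theta(\hat t)$ almost surely. Fatou's lemma gives (6) again.

Finally, take $\theta(u,q)=\big(J(q),\operatorname{diag}(L_{y_i}''(u_i))\big)$. By Lemma 4(ii),
$$\sum_i(W_i-\gamma)^2\le2\,\mathcal E(X,\theta(\hat t))+2n\sigma^4.$$
Average (6) over $(Xw,\varepsilon)$ and use (F1). $\square$

## 6. Proof of Theorem 1(b)

Fix $i$. We first prove the mean-field estimate
$$
\mathbb E\big(\hat u_i-\gamma\hat v_i-x_i^Tb^i\big)^2\le C/n.\tag{8}
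$$

**Stability.** Since $|L_y'|\le1$ and $0$ minimizes $R$, Lemma 3 gives
$$
|\hat b-b^i|\le|x_i|\le\|X\|,\qquad|\hat b|\le\sqrt n\,\|X\|,\qquad|b^i|\le\sqrt n\,\|X\|.\tag{9}
$$
It also shows that replacing $x_i$ by $x_i+h$, with the responses fixed, moves $\hat b$ by at most
$$(1+|x_i||\hat b|)\,|h|\le\Lambda|h|,\qquad\text{where }\Lambda=1+\sqrt n\,\|X\|^2 .$$
By (F1), $\mathbb E\Lambda^2\le Cn$.

**The derivative.** Condition on $Xw$, $\varepsilon$ and the rows other than $x_i$. This fixes $b^i$ and the responses, and leaves $z=\Pi x_i\sim N(0,\sigma^2\Pi)$. The vectors $\hat b,\hat u,\hat v,\hat q$ are locally Lipschitz functions of $z\in w^\perp$, so all four are differentiable at almost every $z$. At such a point, let $N$ be the Jacobian of $\hat b$, extended to $\mathbb R^p$ by $Nw=0$. Then $\|N\|\le\Lambda$.

Denote by dots the derivatives in a direction $h\in\{w,\hat b\}^\perp$. We claim that
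$$
\dot u=X\dot b,\qquad\dot q=\hat v_ih+X^T\dot v,\qquad\dot v=-D\dot u,\qquad\dot b=J\dot q.\tag{10}
$$
The first two identities are the product rule. Since $f$ is Lipschitz, $f(\hat q+s\dot q)=\hat b+s\dot b+o(s)$, so the last identity follows from (1). In the same way, $\psi(\hat u+s\dot u)=\hat v+s\dot v+o(s)$. So for each $l$, either $\dot u_l=\dot v_l=0$, or $L''_{y_l}(\hat u_l)$ exists and $\dot v_l=-D_{ll}\dot u_l$. This proves the third identity.

Solving (10) gives $Nh=\dot b=\hat v_i\hat Ah$. Thus
$$\operatorname{rank}(N-\hat v_i\hat A)\le2.\tag{11}$$
It follows that $E=\Pi N-\hat v_i\hat A$ has rank at most $3$ and operator norm at most $2\Lambda$. Hence
$$|\operatorname{tr}E|\le C\Lambda,\qquad\|\Pi N\|_F\le\sqrt p+C\Lambda.$$

**The mean-field estimate.** The map $H(z)=\Pi(\hat b-b^i)$ on $w^\perp$ has Jacobian $\Pi N$, and
$$
\hat u_i-\gamma\hat v_i-x_i^Tb^i=\big(z^TH-\sigma^2\operatorname{tr}(\Pi N)\big)+\sigma^2\operatorname{tr}E+(x_i-z)^T(\hat b-b^i).
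$$
Each of the three terms has unconditional second moment at most $C/n$.

* For the first, $H$ and $\Pi N$ grow polynomially in $z$, so (F3) applies conditionally. It gives the bound $\sigma^2\,\mathbb E\|X\|^2+C\sigma^4(p+\mathbb E\Lambda^2)$.
* For the second, the bound is $C\sigma^4\,\mathbb E\Lambda^2$.
* For the third, use (9), Cauchy–Schwarz and $\mathbb E|x_i-z|^4\le3\sigma^4$.

This proves (8).

**Conclusion.** Put $\Delta_i=\hat u_i-W_i\hat v_i-x_i^Tb^i$. Since $|\hat v_i|\le1$, part (a) and (8) give $\mathbb E\sum_i\Delta_i^2\le C$.

The vector $b^i$ is independent of $x_i$, so $\mathbb E(x_i^Tb^i)^2=\sigma^2\,\mathbb E|b^i|^2\le C$ by (9). The assumption on $g$ and Cauchy–Schwarz now give
$$
\mathbb E|\mathrm{ALO}-\mathrm{LOO}|\le\frac1n\sum_i\mathbb E\Big[|\Delta_i|\big(1+2|x_i^Tb^i|+|\Delta_i|\big)\Big]\le\frac C{\sqrt n}.\qquad\square
$$

## 7. A complement: general convex penalties

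This section is not needed for Theorems 1 and 2. Part (a) already holds for every strongly convex penalty. Part (b) used exactness only to obtain (11), and any absolute bound on that rank would do. The idea of a finite-rank comparison comes from [2].

Say that $f$ is *differentiable at $q$ along a subspace $V$* if the map $h\mapsto f(q+h)$, $h\in V$, is differentiable at $0$. Call an inverse curvature $J$ *maximal* if, for each $q$, there is such a subspace $V(q)$ of the largest possible dimension on which the derivative is $h\mapsto J(q)h$.

**Proposition 6.** *Theorem 1(b) and the estimate (8) hold with "maximal" in place of "exact".*

*Proof.* We show that $\operatorname{rank}(N-\hat v_i\hat A)\le4$. Let $U=\{w,\hat b\}^\perp$.

If $\hat v_i=0$, moving $x_i$ along $U$ preserves $X\hat b$ and $X^T\hat v$, and hence the fit. So $N$ vanishes on $U$.

Suppose $\hat v_i\ne0$. For $h\in U$, the first three identities in (10) and the Lipschitz property of $f$ give
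$$\dot q(h)=\hat v_ih-X^TDXNh,\qquad f(\hat q+\dot q(h))=\hat b+Nh+o(|h|).$$
If $\dot q(h)=0$, the second relation forces $Nh=0$, and the first then forces $h=0$. So $\dot q$ is injective on $U$. Thus $f$ is differentiable at $\hat q$ along $\dot q(U)$, a space of dimension at least $p-2$. By maximality, $\dim V(\hat q)\ge p-2$.

The vectors $h\in U$ with $\dot q(h)\in V(\hat q)$ therefore form a subspace of codimension at most $4$ in $\mathbb R^p$. For these $h$ the last identity in (10) also holds, so $Nh=\hat v_i\hat Ah$. $\square$

We now return to the original coordinates. For every strongly convex $R$, the construction in [2, §6] makes a Borel choice of the following objects:

* a subspace $V=V(q)$ of largest dimension as above, with derivative $J_V$;
* a symmetric positive definite operator $H_V$ on $J_VV$ such that $H_VJ_Vh=\Pi_Vh$ for $h\in V$, where $\Pi_V$ is the orthogonal projection onto $J_VV$.

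The matrix $A_{\rm der}$ of [2] is the inverse of $H_V+\Pi_VX^TDX\Pi_V$ on $J_VV$, extended by zero. This is (2) with $J=H_V^{-1}\Pi_V$, and this $J$ agrees with $J_V$ on $V$. For $e=J_Vh$, strong convexity gives $e^TH_Ve=e^Th\ge n\mu\,e^T\Sigma e$, so $J\preceq(n\mu\Sigma)^{-1}$. Hence $J$ is a maximal inverse curvature, and Proposition 6 gives the ALO and mean-field bounds of [2, Theorem 7.1] for the matrix constructed there.
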